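\documentclass[amsmath,amssymb,prl,twocolumn]{revtex4-1}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}
\title{System-spanning avalanches in the icepile model:\\
exact results beyond one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The icepile model, a non-conservative and non-abelian model of the
hydrogen bonds in ice, has been solved on a linear chain, but its
criticality in two dimensions has rested on simulations. Here it is
proved that its steady state has avalanches which cover a finite
fraction of the lattice. On a Kagome lattice of size $L$ their
probability stays bounded away from zero, and the $q$th moment of the
avalanche area grows exactly as $L^{2q}$. On a square lattice the tail
of the area distribution is bounded below by a power law up to areas of
order $L^2$. A power-law bound is also derived on the diamond lattice.
An avalanche of $11L^3/24+\mathcal{O}(L^2)$ rotations is solved exactly,
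and it is shown that, contrary to an earlier claim, not all stable
configurations are recurrent.
\end{abstract}
\maketitle

Protons move through ice by hopping along hydrogen bonds, and a path
once used must be reopened by rotations of the water molecules
\cite{agmon}. One rotation can force another. It is therefore important
to know how far such a rearrangement spreads. Sadhu \cite{sadhu}
introduced the \textit{icepile model} to study this question, and solved
it on a linear chain. His simulations on an $L\times L$ square lattice
showed three types of avalanches, with up to about $L$, $L^2$ and $L^3$
rotations. He also stated, without a derivation, that the model is
critical on the Kagome lattice, and conjectured the same for the diamond
lattice.

The model is also of interest for the theory of Self-Organized
Criticality (SOC) \cite{btw}, where it is disputed whether criticality
survives without a conservation law \cite{bonachela}. Rigorous results
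on avalanches are known for the abelian sandpile
\cite{dhar,bhj,bourabee} and for activated random walks in one dimension
\cite{hjjm}. They use both the conservation of particles and the abelian
property. The icepile has neither, its steady state in two dimensions is
unknown, and we know of no earlier bound on its avalanche statistics
there.

In this letter, we derive such bounds without determining the steady
state. Let $s$ be the number of rotations in an avalanche, and let its
\textit{area} $a\le s$ be the number of distinct molecules that rotate.
We write $c$ for positive constants independent of $L$. On a Kagome
lattice we prove that, for every integer $k\ge1$,
\begin{equation}
\Prob\left(a\ge \frac{k^2}{2}\right)\ge\frac13-\frac{64k}{3L}.
\label{kagome}
\end{equation}
On a square lattice we prove that, for all $A\le cL^2$,
\begin{equation}
\Prob(a\ge A)\ge c\,\min\left\{\frac{1}{\sqrt L},\frac{L}{A}\right\}.
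\label{square}
\end{equation}
Thus, on both lattices, avalanches as large as the system occur at no
more than a power-law cost, with no tuning of parameters. We also solve
an avalanche of the third type exactly, and correct the description of
the recurrent configurations in Ref.~\cite{sadhu}.

We define the model in a way that covers all three lattices. Each has
$V$ sites and is a union of $m$ \textit{chains}. These are straight
lines on the planar lattices, and the zigzag chains along $[110]$ and
$[1\bar10]$ on the diamond lattice. Every site lies on two chains, two
chains share at most one site, and each chain has a dangling bond at
both ends. The molecule at a site has one hydrogen on each of its
chains. A \textit{rotation} reverses the direction of one hydrogen, and
successive rotations reverse the two alternately. On the planar lattices
the sense is clockwise. On the square lattice, in terms of the compass
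directions of the hydrogens, the cycle is
\begin{equation*}
\mathrm{NE}\to\mathrm{SE}\to\mathrm{SW}\to\mathrm{NW}\to\mathrm{NE}.
\end{equation*}
On the diamond lattice either sense may be fixed at each site.

A bond with two hydrogens is a D-defect, and a configuration without any
is stable. A stable configuration is driven by rotating a uniformly
chosen molecule. The sub-lattices (three for the Kagome lattice, two
otherwise) then take turns in cyclic order, the drive counting as the
turn of its own sub-lattice. At each turn, all molecules of the
sub-lattice that share a D-defect rotate. On the square lattice this is
the odd-even rule of Ref.~\cite{sadhu}, with the starting convention
implicit in its solution of the chain. For the other two lattices no
rule was spelled out there, and we use this direct extension.

All our arguments start from a property of a single bond. Suppose that a
molecule $w$ turns a hydrogen onto a bond already occupied by its
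neighbor $z$. The two have their turns alternately, beginning with $z$.
The next rotation of $w$ reverses its other hydrogen, while $z$ needs at
most two rotations to leave the bond. Hence, whatever happens on the
other bonds,

(i) \textit{either $z$ leaves the bond at its next turn, or $z$, $w$,
$z$ rotate in this order and $z$ leaves at the last step. In both cases
$w$ is still on the bond when $z$ leaves.}

These are the two cases found on the linear chain in Ref.~\cite{sadhu}.
In a stable configuration $C$, each chain has one more bond than it has
hydrogens. So exactly one bond is empty, and all the hydrogens point
away from it. The empty bonds cut the lattice into $2m$
\textit{half-chains}. Applying (i) repeatedly along a half-chain gives
the following rule, valid for any number of consecutive avalanches
starting from $C$.

(ii) \textit{If a molecule reverses its hydrogen on a chain at some
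time, then so does every molecule between it and the bond of that chain
which is empty in $C$.}

We first show that avalanches stop and that the steady state is unique.
Choose a linear function of position, the height, which is strictly
monotone along every chain. Call a molecule \textit{upright} if both its
hydrogens point toward greater height. Suppose that infinitely many
rotations occur, either in one avalanche or in a sequence in which only
non-upright molecules are driven. Let $z$ be a highest molecule that
rotates infinitely often. Its upper neighbors eventually stop. After
that, by (i), $z$ creates no D-defect when it turns toward them. It
therefore becomes upright with no D-defect and stops, a contradiction.
Thus every avalanche is finite, and the all-upright configuration can be
reached from every other. There is then a single recurrent class. On the
square lattice it contains all four uniform configurations.

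In Ref.~\cite{sadhu} it is stated that all $(L+1)^M(M+1)^L$ stable
configurations of an $L\times M$ square lattice are recurrent. This
fails for every $L\ge4$ and $M\ge2$. Consider the following pattern in
the top and bottom rows:
\begin{equation}
\begin{matrix}
\mathrm{SW}&\mathrm{SW}&\cdots&\mathrm{NW}&\mathrm{NW}\\
\vdots&&&&\vdots\\
\mathrm{SE}&\mathrm{SE}&\cdots&\mathrm{NE}&\mathrm{NE}
\end{matrix}
\label{fsc}
\end{equation}
It occurs in stable configurations, since it only fixes the empty bonds
of two rows and four columns. We show that no avalanche can create it,
so that it is a forbidden subconfiguration in the sense of Dhar
\cite{dhar}.

Suppose that an avalanche ends in (\ref{fsc}) and rotates one of these
eight molecules. Take either of the first two columns and either of the
last two. Label their four end sites $z_1,\dots,z_4$ clockwise from the
top left. If $z_1$ pointed east at some time, then by (ii) so did $z_2$.
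As $z_2$ ends in NW, it also pointed south. Then $z_3$ pointed south,
and hence west. Then $z_4$ pointed west, and hence north. Then $z_1$
pointed north, and made the step $\mathrm{NE}\to\mathrm{SE}$. A rotation
of any of the four starts this closed cycle of implications. It follows
that $(1,M)$ made the step $\mathrm{NE}\to\mathrm{SE}$.

The pattern is invariant under a half-turn of the lattice, so we may
assume that the drive was not in the top row. A molecule in that row can
make the step $\mathrm{NW}\to\mathrm{NE}$ only through a D-defect with
its left neighbor. By (i), that neighbor must have made the same step
earlier. So this step never occurs in the top row. The D-defect that
turned $(1,M)$ from NE to SE was therefore created by $(2,M)$ becoming
SW. This is the second case of (i), so $(2,M)$ next becomes NW, and it
cannot rotate again. This contradicts (\ref{fsc}).

We now turn to the statistics of avalanches. Fix a stable configuration.
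At a site $z$, call a chain \textit{active} if the next rotation of $z$
reverses the hydrogen on it, and \textit{passive} otherwise. Let the
\textit{ray} $R(z)$ consist of the sites on the active chain from $z$,
inclusive, to the empty bond. Define $R'(z)$ in the same way on the
passive chain. Using (ii) twice, we have, over any number of consecutive
avalanches,
\begin{align}
z\text{ rotates}&\ \Rightarrow\
\text{all of }\textstyle\bigcup_{w\in R(z)}R(w)\text{ rotate},
\label{once}\\
z\text{ rotates twice}&\ \Rightarrow\
\text{all of }\textstyle\bigcup_{w\in R'(z)}R(w)\text{ rotate}.
\label{twice}
\end{align}
Given an integer $k$, call $z$ \textit{long} if $|R(z)|\ge k$. Rays on
one half-chain have different lengths, so at most $2m(k-1)$ sites are
not long. We shall also use the following observation.

(iii) \textit{If a chain is passive at $k$ long sites, their rays cover
at least $k^2/2$ sites.}

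Indeed, these rays lie on $k$ different chains, and a site belongs to
only two chains.

We now prove that, in the steady state on any of the three lattices,
\begin{equation}
\langle a\rangle\;\Prob\left(a\ge\frac{k^2}{32}\right)\ge
\frac{k^3}{512\,V},\qquad k=\left\lceil\frac{V}{12m}\right\rceil .
\label{product}
\end{equation}
The idea is that each small avalanche leaves behind molecules which have
rotated once, and whose next rotation is costly by (\ref{twice}). These
accumulate until the drive hits one. Consecutive avalanches in a steady
state are also used in Ref.~\cite{hjjm}, where it is particle
conservation that forces a large one.

Call a long site $z$ \textit{good} if $R'(z)$ contains at least $k$ long
sites at which its chain is passive. By (\ref{twice}) and (iii), two
rotations of a good site force at least $2K$ molecules to rotate, where
$K=k^2/4$. On each half-chain, list the long sites at which it is
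passive, starting from the empty bond. Only the first $k-1$ fail to be
good. Next list the good sites at which the half-chain is active. All
but the first $k-1$ have at least $k$ good sites on their ray.
Therefore, in every stable configuration, at least
\begin{equation*}
V-6m(k-1)\ge V/2
\end{equation*}
sites have $k$ or more good sites on their ray.

Consider consecutive avalanches with areas $a_1,a_2,\dots$. Let $G_t$ be
the set of good sites on the ray of the $t$th driven site, in the
configuration just before that drive. Whatever the past, $|G_t|\ge k$
with probability at least $1/2$. Let $\mathcal E$ be the event
$a_1+\dots+a_T\le K$. On $\mathcal E$, a site of $G_t$ rotates exactly
once during the avalanches $t,\dots,T$. It does rotate in avalanche $t$,
by (\ref{once}), and a second rotation would involve $2K$ molecules. In
particular, $G_1,\dots,G_T$ are disjoint on $\mathcal E$. If drive $T+1$
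falls in one of them, then $a_1+\dots+a_{T+1}\ge2K$, and so
$a_{T+1}\ge K$.

In the steady state all the $a_t$ have the same distribution, and
Markov's inequality gives
$\Prob(\mathcal E)\ge1-T\langle a\rangle/K$. Since drive $T+1$ is
independent of the past,
\begin{align}
\Prob(a\ge K)&\ge\frac kV\sum_{t=1}^{T}
\Prob\left(|G_t|\ge k,\ \mathcal E\right)\nonumber\\
&\ge\frac{kT}{V}\left(\frac12-\frac{T\langle a\rangle}{K}\right).
\end{align}
If $\langle a\rangle\le K/4$, we take
$T=\lfloor K/(4\langle a\rangle)\rfloor\ge K/(8\langle a\rangle)$, and
obtain $\langle a\rangle\Prob(a\ge K)\ge k^3/(128V)$. If
$\langle a\rangle>K/4$, we use the elementary inequality
\begin{equation}
\langle a\rangle\le A+V\,\Prob(a\ge A)
\label{elem}
\end{equation}
with $A=K/8$. It gives $\Prob(a\ge K/8)\ge K/(8V)$, so the left side of
(\ref{product}) is at least $k^4/(512V)$. This proves (\ref{product}) in
both cases.

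Let us apply this to the $L\times L$ square lattice, where $V=L^2$,
$m=2L$ and $k\ge L/24$. For $A\le k^2/32$, put $p=\Prob(a\ge A)$.
Equations (\ref{product}) and (\ref{elem}) give $(A+L^2p)\,p\ge cL$. One
of the two terms on the left is then at least $cL/2$, which proves
(\ref{square}). For $q\ge1$, we may instead combine (\ref{product}) with
$\langle a\rangle\le\langle a^q\rangle^{1/q}$ and
$\Prob(a\ge A)\le\langle a^q\rangle/A^q$. This yields
\begin{equation}
c_q\,L^{2q-q/(q+1)}\le\langle a^q\rangle\le L^{2q},
\end{equation}
with $c_q>0$. Thus the dimension of the avalanche area, defined by the
growth exponent of $\langle a^q\rangle^{1/q}$ at large $q$, is exactly
$2$. The mean area grows at least as $L^{3/2}$, so avalanches confined
to one row or column make a vanishing contribution to it.

The scale $\sqrt L$ in (\ref{square}) is a waiting time of the model,
with the same origin as in the birthday problem. Start from any stable
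configuration. By Hoeffding's inequality, at least $T/4$ of the sets
$G_1,\dots,G_T$ have $k$ or more sites, except with probability
$e^{-T/8}$. If the total area is to stay at most $K$, these sets are
disjoint and the next $T$ drives must miss them. Hence
\begin{equation}
\Prob(a_1+\dots+a_{2T}\le K)\le e^{-T/8}+e^{-T^2/(96L)}.
\end{equation}
So a total area of order $L^2$ is reached within
$\mathcal O(\sqrt L)$ drives. This order cannot be improved. From the
all-NE configuration, every avalanche stays in one column until some
column is driven twice, and that has probability at most $T^2/(2L)$ in
$T$ drives.

We next solve an avalanche of type III, in which many waves cross the
same region. Let $L=2n-1\ge3$. Fill the column $x=L$ with SE, and the
rest of the lattice with NE in odd rows and NW in even rows. This
configuration is recurrent. It is obtained from the all-NW one by
driving $(1,y)$ for each odd $y$, then $(L,y)$ for each even $y$, and
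finally $(L,L)$. We drive it at $(L,1)$ at time $0$, and count time in
turns of the sub-lattices. We label orientations by an integer $\ell$,
with $\ell=0,1,2,3$ modulo $4$ standing for NE, SE, SW, NW.

The solution is as follows. The molecule $(L,y)$ reaches $\ell=2,3,4$ at
the times $3y-7+2\ell$, except that $(L,L)$ stops at $3$. All other
rotations belong to $n$ waves. Wave $j$ occupies the region $\Lambda_j$
given by
\begin{equation}
\max(1,j-1)\le y\le 2j-1,\quad j-\lfloor y/2\rfloor\le x<L .
\end{equation}
A molecule enters this wave with $\ell=-1$, or with $\ell=0$ in the top
row $y=2j-1$. It reaches each subsequent value $\ell$ at the time
\begin{equation}
t=12j-13+3(L-x-y)+2\ell .
\label{wave}
\end{equation}
In the row $y=j-1$ it stops at $\ell=1$. In the other rows, the leftmost
molecule stops at $\ell=2$ and the rest at $\ell=3$. Those that stop at
$3$, together with the next two rows, form $\Lambda_{j+1}$. The others
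remain frozen in SE or SW.

To verify this, look at a molecule just before the turn which
(\ref{wave}) labels by $\ell$. Its upper and right neighbors in
$\Lambda_j$ are at $\ell+1$, and its lower and left ones at $\ell-2$. If
such a value is outside a neighbor's range, that neighbor is at its
first or last value. The site $(L,2j-1)$ also obeys (\ref{wave}). Each
listed step is then forced by a D-defect:
\begin{itemize}
\item The steps to $\ell=0$ and $1$ are forced by the upper neighbor,
which is SE and then SW. In the top row, the step to $1$ is forced by
the right neighbor, which is SW.
\item The step to $2$ is forced by a lower neighbor NE or a right
neighbor NW. One of these is present, except in the row $j-1$.
\item The step to $3$ is forced by a left neighbor SE. This is present,
except at the leftmost site of a row.
\end{itemize}
At all other turns there is no D-defect. A waiting NW molecule has its
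upper neighbor pointing north and its left neighbor west, and so does
one that has finished the wave. A waiting NE molecule has its upper
neighbor pointing north and its right neighbor east. A frozen SW or SE
molecule has its lower neighbor pointing south, and its left or right
neighbor, respectively, pointing away from it.

Successive waves do not interfere. They are $12$ time units apart, so
turn $\ell=5$ of one is turn $\ell=-1$ of the next. At turn $4$ no
neighbor has begun the next wave, and by turn $5$ all have finished the
present one. In the last column, each vertical bond follows the second
case of (i). For $y<L$, the site $(L,y)$ points west only from time
$3y-3$ to $3y+1$. For odd $y$, its turn to the west starts wave
$(y+1)/2$. For even $y$, its left neighbor points west until time
$3y+2$, so no horizontal D-defect arises. This completes the
verification.

Row $y$ of $\Lambda_j$ has $L-j+\lfloor y/2\rfloor$ sites, so
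$|\Lambda_j|=jL-j^2/4+\mathcal O(L)$. All but $\mathcal O(L)$ of them
rotate four times in wave $j$. Therefore
\begin{equation}
s=\sum_{j=1}^{n}\left(4jL-j^2\right)+\mathcal O(L^2)
=\frac{11}{24}L^3+\mathcal O(L^2).
\end{equation}
By (\ref{wave}), this avalanche lasts only $27L/4+\mathcal O(1)$ turns.
Its size comes from a train of order $L$ waves travelling at the same
time.

Let us now consider the Kagome lattice, where the triangles give a much
stronger result. We prove (\ref{kagome}) for a single drive applied to
\textit{any} stable configuration, and hence also in the steady state.
Take a rhombus of $n\times n$ unit cells, and put $L=2n$. It has
$V=3n^2$ sites, $m=4n-1$ chains and $n^2+(n-1)^2$ triangles. Of the
$2V-m$ bonds between sites, $2n-2$ belong to no triangle.

For a given $k$, call $z$ \textit{quiet} if $R(z)$ contains fewer than
$k$ long sites at which its chain is passive. By (\ref{once}) and (iii),
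driving any other site gives $a\ge k^2/2$. On each half-chain, mark the
longest ray belonging to a quiet site, if there is one. Every quiet site
lies on a marked ray. If the marked rays contain $b$ bonds between their
sites in all, there are at most $b+2m$ quiet sites.

At a site shared by two marked rays, one of the two chains is passive.
Such a site is either not long, or is one of the at most $k-1$
exceptions allowed on that ray. So the number of shared sites is
$d\le4m(k-1)$. The three sides of a triangle lie on different chains,
and any two of them meet. A triangle with $i$ marked sides therefore has
at least $i-1$ shared corners. As a site belongs to at most two
triangles,
\begin{align}
b&\le n^2+(n-1)^2+2d+(2n-2)\nonumber\\
&\le 2n^2+8m(k-1).
\end{align}
The fraction of quiet sites is thus at most
$2/3+8mk/V\le 2/3+64k/(3L)$, which is (\ref{kagome}). Taking
$k=\lceil L/128\rceil$, we find that for every $q>0$
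\begin{equation}
c_q\,L^{2q}\le\langle a^q\rangle\le L^{2q}.
\end{equation}
This determines all the moment exponents of the area.

The constant $1/3$ is the best possible in a bound valid for all
configurations. In the all-upright configuration, the hydrogens point in
three directions lying in a half-plane. A clockwise rotation reverses
the more counterclockwise of a molecule's two hydrogens. So one family
of parallel chains is active at all of its $2V/3$ sites, and an
avalanche started at any of them stays on one chain.

Finally, consider a box of side $L$ in the diamond lattice, the oxygen
lattice of cubic ice. Here $V$ is of order $L^3$ and $m$ of order $L^2$.
Take $k$ as in (\ref{product}), and let $p=\Prob(a\ge k^2/32)$. With
(\ref{elem}) we get $(k^2/32+Vp)\,p\ge k^3/(512V)$, which is impossible
if $p<k/(32V)$. Hence
\begin{equation}
\Prob(a\ge cL^2)\ge c\,L^{-2}.
\end{equation}
This excludes an exponential cutoff at any $L$-independent scale, and in
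this sense confirms the conjecture of Ref.~\cite{sadhu} for the rule
defined above. Moreover, on all three lattices, the ray of the driven
site has length at least $\epsilon L$ with probability
$1-\mathcal O(\epsilon)$. A typical drive thus reorients the hydrogen
bonds over a distance comparable to the size of the system.

In \textit{summary}, we have proved that the icepile model has
system-spanning avalanches in its steady state beyond one dimension. On
the Kagome lattice this gives the exact moment exponents of the area. On
the square lattice it gives the area dimension and a power-law bound on
the tail. There the simulations of Ref.~\cite{sadhu} suggest more than
we can prove: that avalanches with $s$ of order $L^3$ are typical, and
that the other two types have probabilities $L^{-1/8}$ and $L^{-3/4}$.
We have shown that the former occur from a recurrent configuration, but
we have neither estimated their frequency nor shown that $L^3$ is the
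largest possible order. To improve the factor $L^{-1/2}$ in
(\ref{square}), one would have to control how often the system returns
to configurations, like the uniform ones, in which it waits for order
$\sqrt L$ drives.

\begin{thebibliography}{9}
\bibitem{agmon} N. Agmon, Chem. Phys. Lett. \textbf{244}, 456 (1995).
\bibitem{sadhu} T. Sadhu, \textit{A self-organized critical model of
rearranging hydrogen-bonded network in ice}, arXiv:1009.5995.
\bibitem{btw} P. Bak, C. Tang, and K. Wiesenfeld, Phys. Rev. Lett.
\textbf{59}, 381 (1987).
\bibitem{bonachela} J. A. Bonachela and M. A. Mu\~noz, J. Stat. Mech.
(2009) P09009.
\bibitem{dhar} D. Dhar, Phys. Rev. Lett. \textbf{64}, 1613 (1990).
\bibitem{bhj} S. Bhupatiraju, J. Hanson, and A. A. J\'arai, Electron. J.
Probab. \textbf{22}, no.~85 (2017).
\bibitem{bourabee} A. Bou-Rabee, \textit{Sandpile avalanches in two
dimensions are finite}, arXiv:2610.13940.
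\bibitem{hjjm} C. Hoffman, T. Johnson, M. Junge, and J. Meisel,
\textit{Activated random walk exhibits self-organized criticality},
arXiv:2605.00207.
\end{thebibliography}

\end{document}
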